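\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,bm}

\def\id{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spin glass theory of in-context learning with softmax attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pre-trained transformer can solve a new regression task from the examples in its prompt. Exact theories of how this ability depends on the number of pre-training tasks have relied on linear attention, whose loss is convex. We treat a softmax attention head with a full $D\times D$ key-query matrix, trained on $P\propto D^2$ prompts of length $N\propto D$. We prove that its free energy and ground-state energy coincide with those of a spherical spin glass built from squared mixed $p$-spin Hamiltonians, and we prove the exact stability boundary of the replica symmetric ground state. At fixed weight norm, this gives closed formulas for the training error, the test error and the alignment of the learned weights above an explicit critical task diversity. At the critical point a glass transition occurs, which has no counterpart in linear attention. We also prove that for vanishing weight decay the ground state memorizes the training set, and its test error approaches or exceeds that of the zero predictor as the task diversity grows.
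\end{abstract}

\maketitle

\textit{Introduction.}---
The transformer~\cite{Att} processes a sequence by letting each token average over the others with softmax weights. After pre-training, it can perform a task that is specified only by a few examples in the prompt~\cite{Brown}. This ability is called in-context learning (ICL). Linear regression has become its standard test bed~\cite{Garg}, where experiments show that ICL appears only when the pre-training tasks are sufficiently diverse~\cite{Raventos}.

Most theories of this effect replace the softmax by linear attention~\cite{Zhang,Wu}. Li, Bai and Huang~\cite{LBH} rewrote the pre-training loss of linear attention as a two-body spin model, solved single instances by message passing, and observed a smooth onset of ICL. They examined softmax attention only numerically. Lu \textit{et al.}~\cite{Lu} derived sharp learning curves for linear attention in the limit $N\propto D$, $P\propto D^2$. Later works treat the training dynamics~\cite{BaiHuang}, classification~\cite{Rys} and single-index targets~\cite{Gu}. For softmax attention, the regression problem is understood with infinitely many pre-training tasks~\cite{Chen,He}, and for very long prompts, where the softmax acts linearly~\cite{Boursier}. Finite-sample theories of softmax attention exist for other tasks~\cite{Cui,Lavie,Le}.

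However, we know of no exact learning curve for softmax attention in the regime of Ref.~\cite{Lu}. The obstacle is that the loss is a non-convex function of $D^2$ weights. The linear model cannot reveal the consequences of this, since its Hamiltonian is a convex quadratic form. Here, we keep the softmax, identify the spin glass that it defines, and solve for the ground state down to a glass transition whose location we determine exactly. All theorems are proved in the appendices, without replicas or simulations.

\textit{Transformer with softmax attention.}---
Each prompt has its own task vector $\bm w\sim\mathcal N(0,\id_D)$, as in Ref.~\cite{LBH}. It contains independent inputs $\bm x_1,\dots,\bm x_N$ and a query $\tilde{\bm x}$, all drawn from $\mathcal N(0,\id_D)$. The labels are $y_i=\bm w\cdot\bm x_i/\sqrt D$ plus independent Gaussian noise of variance $\Delta\ge0$, and likewise for the hidden label $\tilde y$. The prediction is
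\begin{equation}\label{pred}
\hat y=a\sqrt D\;\frac{\sum_{i=1}^N y_i\exp(\bm x_i^\top\W\tilde{\bm x}/\sqrt D)}{\sum_{i=1}^N\exp(\bm x_i^\top\W\tilde{\bm x}/\sqrt D)} .
\end{equation}
This is one attention head in the usual block form: scores are computed from the inputs, values are the labels, and the query does not attend to itself. Both the gain $a\in\R$ and the key-query matrix $\W\in\R^{D\times D}$ are trained. With $\theta=(a,\W)$ and the residual $R(\theta)=\hat y-\tilde y$, the training error on $P$ independent prompts and the test error on a fresh prompt are
\begin{equation}
\epsilon_t(\theta)=\frac1P\sum_{\mu=1}^P R^\mu(\theta)^2,\qquad \epsilon_g(\theta)=\E\,R(\theta)^2 .
\end{equation}

We let $D\to\infty$ with
\begin{equation}
P/D^2\to\alpha,\qquad (1+\Delta)D/N\to\kappa,
\end{equation}
where $\alpha,\kappa\in(0,\infty)$. Thus $\alpha$ measures the task diversity. For matrices we write $\langle\W,\W'\rangle=\mathrm{tr}(\W^\top\W')/D$ and $\|\W\|^2=\langle\W,\W\rangle$. The order parameters are
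\begin{equation}
m=\langle\W,\id_D\rangle,\quad Q=\|\W\|^2,\quad q=Q-m^2 .
\end{equation}
Here $Q$ is the variance of an attention score. Throughout, training is restricted to matrices with
\begin{equation}\label{cap}
\|\W\|_{\rm op}\le D^{1/4}.
\end{equation}
A typical matrix with $Q=O(1)$ has operator norm $O(1)$, so Eq.~\eqref{cap} removes only matrices with very large spikes. We abbreviate ``with probability tending to one'' as w.h.p.

\textit{Spin-glass model mapping.}---
The average in Eq.~\eqref{pred} has a mean that is linear in $\W$. Its sampling fluctuation is nonlinear in $\W$, and is of the same order when $N\propto D$. To describe both parts, let $F^1,\dots,F^P$ be independent centered Gaussian fields with covariance
\begin{equation}\label{cov}
\begin{aligned}
\E F(\theta)F(\theta')={}&\Delta+\langle a\W-\id_D,a'\W'-\id_D\rangle\\
&+aa'\kappa\,e^{\langle\W,\W'\rangle},
\end{aligned}
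\end{equation}
and define the Hamiltonian
\begin{equation}\label{ham}
\mathcal H(\theta)=\sum_{\mu=1}^P F^\mu(\theta)^2 .
\end{equation}
Expanding the exponential shows that $F^\mu$ contains random $p$-body couplings among the entries of $\W$ for every $p$. For fixed constants $a_0,Q_0$, let $\Theta$ be the set of $\theta$ that satisfy $|a|\le a_0$, $Q\le Q_0$ and Eq.~\eqref{cap}.

\begin{theorem}\label{thm:map}
(i) $\sup_{\theta\in\Theta}|\epsilon_g(\theta)-\E F(\theta)^2|\to0$.

(ii) For every $\beta>0$ and every sequence of deterministic probability measures $\pi$ on $\Theta$,
\[
\frac1P\ln\!\int\! e^{-\beta P\epsilon_t}d\pi-\frac1P\ln\!\int\! e^{-\beta\mathcal H}d\pi\to0
\]
in probability.

(iii) For every sequence of deterministic nonempty compact sets $\mathcal T\subset\Theta$, $\min_{\mathcal T}\epsilon_t-\min_{\mathcal T}\mathcal H/P\to0$ in probability.
\end{theorem}

Parts (ii) and (iii) apply although the trained weights depend on the data. The proof replaces the prompts one at a time and uses a polynomial approximation, an idea taken from the universality theory for linear features~\cite{MSaeed}. Reaching zero temperature needs a further multiscale argument, because the softmax output has no useful uniform Lipschitz bound (Appendices~\ref{app:clt} and~\ref{app:map}).

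Sums of squared Gaussian fields have been studied as models of encrypted signals~\cite{Fyodorov}, confluent tissues~\cite{Urbani} and random equations~\cite{MS}. Reference~\cite{MS} observed numerically that they also describe averages of ridge functions. Theorem~\ref{thm:map} derives such a model from attention.

\textit{Statistical mechanics analysis.}---
Fix $(a,m,Q)$ and write $\W=m\id_D+\sqrt q\,\bm\sigma$, where the spin configuration $\bm\sigma$ is a traceless matrix of unit norm. We call this sphere a slice. On a slice, Eq.~\eqref{cov} becomes $\xi(\langle\bm\sigma,\bm\sigma'\rangle)$ with
\begin{equation}\label{xi}
\xi(x)=\Delta+(1-am)^2+a^2qx+a^2\kappa\,e^{m^2+qx}.
\end{equation}
The next theorem holds for a general covariance. Put $A=\xi(1)$, $B=\xi'(1)$, $C=\xi''(1)$, and
\begin{equation}\label{uL}
u=\sqrt A-\sqrt{B/\alpha},\qquad \Lambda=\frac BA+\frac CB .
\end{equation}

\begin{theorem}\label{thm:AT}
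Let $\xi$ be entire with positive Taylor coefficients. Let $\bm F=(F^1,\dots,F^P)$ consist of independent centered Gaussian fields on the unit sphere $\mathbb S^n$ with covariance $\xi(\bm\sigma\cdot\bm\sigma')$, and let $P/n\to\alpha$.

(i) For every $\eta>0$, $\min|\bm F|/\sqrt P\ge u-\eta$ w.h.p.

(ii) If $u>0$ and $\Lambda\le1$, then for every $\eta>0$, w.h.p.\ every local minimum of $|\bm F|/\sqrt P$ has a value within $\eta$ of $u$.

(iii) If $u>0$ and $\Lambda>1$, then there is an $\eta>0$ such that $\min|\bm F|/\sqrt P\ge u+\eta$ w.h.p.
\end{theorem}

The value $u^2$ is the replica symmetric (RS) energy per task, and $\Lambda=1$ is the de Almeida--Thouless line. Fyodorov obtained an equivalent stability condition with replicas~\cite{Fyodorov}. Part (i) is a result of Montanari and Subag~\cite[Sec.~3]{MS}. They also analyze an algorithm that reaches RS energies, so we do not claim the value of the global minimum in (ii) as new. What we add is the statement about all local minima and the converse (iii). We call the regime of (iii) the glass phase, meaning that the RS energy is not attained.

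The proof counts local minima with the Kac--Rice formula (Appendix~\ref{app:KR}). Counting arguments have been used to detect the loss of replica symmetry in Gaussian landscapes~\cite{FW,HS}, and have been applied to linear~\cite{FT} and, by physics methods, nonlinear~\cite{KD} least squares. Here the sign of the complexity follows from Jensen's inequality with weights $B/A$, $C/B$ and $1-\Lambda$. These form a probability vector exactly when $\Lambda\le1$.

\textit{Results.}---
We first fix the norm $\|\W\|^2=Q>0$ and minimize $\epsilon_t$ over $a\in\R$ and the direction of $\W$. A ground state is any estimator whose objective is within $o(1)$ of the infimum. Following Ref.~\cite{LBH}, we measure its alignment with the identity by the contrast $\mathscr C=|m|/\sqrt Q$; the sign of $m$ is absorbed by the gain. Define
\begin{equation}\label{defs}
k=\kappa e^Q,\quad \epsilon_\infty=\Delta+\frac{k}{Q+k},\quad \alpha_c=\frac{Q(1+k)}{Q+k}.
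\end{equation}
Here $\epsilon_\infty$ is the smallest population error at norm $Q$, in agreement with Refs.~\cite{Chen,He}. Let $\alpha_g$ be the smallest $\alpha\ge\alpha_c$ for which
\begin{equation}\label{AT}
\frac{\alpha_c^2}{\alpha}+\frac{Qk\,\epsilon_\infty}{\alpha-\alpha_c+(1+k)\epsilon_\infty}\le1 .
\end{equation}
The left side decreases strictly to zero as $\alpha$ grows.

\begin{theorem}\label{thm:curve}
Let $\alpha>\alpha_c$.

(i) If $\alpha\ge\alpha_g$, every ground state of the softmax model satisfies, in probability,
\begin{subequations}\label{curve}
\begin{align}
\epsilon_t&\to\epsilon_\infty\,(1-\alpha_c/\alpha),\label{curve-t}\\
\epsilon_g&\to\frac{\epsilon_\infty}{1-\alpha_c/\alpha},\\
\mathscr C^2&\to\frac{\alpha-\alpha_c}{\alpha-\alpha_c+(1+k)\epsilon_\infty}.
\end{align}
\end{subequations}

(ii) If $\alpha<\alpha_g$, there is an $\eta>0$ such that $\inf\epsilon_t\ge\epsilon_\infty(1-\alpha_c/\alpha)+\eta$ w.h.p.
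\end{theorem}

The glass window $\alpha_c<\alpha<\alpha_g$ is nonempty if and only if $\alpha_c+Qk/(1+k)>1$, which includes every $Q\ge1$. In that case any limit of the training error equals the analytic function~\eqref{curve-t} above $\alpha_g$ and differs from it throughout the window. It is therefore not analytic at $\alpha_g$, which is a true phase transition.

Above $\alpha_g$, the two errors have the form known from ordinary least squares with $\alpha_cD^2$ parameters. This effective number exceeds the actual number $D^2$ when $Q>1$. At the optimal norm $Q=1$ we have $\alpha_c=1$ and
\begin{equation}
\epsilon_g\to\Big(\Delta+\frac{e\kappa}{1+e\kappa}\Big)\frac{\alpha}{\alpha-1}.
\end{equation}
This is the ridgeless curve of linear attention with an unlimited task pool~\cite{Lu}, with $N$ replaced by $N/e$. For $Q=1$ and noiseless labels, Eq.~\eqref{AT} gives
\begin{equation}
\alpha_g=1+\frac{k\,(\sqrt{5+4k}-1)}{2(1+k)},\qquad k=\lim\frac{eD}{N}.
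\end{equation}
For example, $\alpha_g\approx2.09$ when $N=D$. Sharper attention widens the glass window quickly, since $\alpha_g\sim(1+\Delta)\kappa Qe^Q$ as $Q\to\infty$.

We next release the norm and use weight decay, minimizing $\epsilon_t+\lambda\|\W\|^2$ with $\lambda>0$. Let $\epsilon_{\rm RS}(Q)=\epsilon_\infty(1-\alpha_c/\alpha)_+$, where $x_+=\max(x,0)$.

\begin{theorem}\label{thm:decay}
(i) Suppose that $\epsilon_{\rm RS}(Q)+\lambda Q$ has a unique minimizer $Q_*$ on $[0,\infty)$, with $Q_*>0$, $\alpha>\alpha_c(Q_*)$ and $\alpha\ge\alpha_g(Q_*)$. Then every ground state has $Q\to Q_*$ and satisfies Eq.~\eqref{curve} at $Q_*$. For $0<\lambda<1/\kappa$, these assumptions hold for all sufficiently large $\alpha$.

(ii) Fix $\alpha>1$ and $\eta>0$. For all sufficiently small $\lambda>0$, every ground state satisfies w.h.p.
\begin{equation}\label{memo}
\epsilon_t\le\eta,\qquad \epsilon_g\ge1+\Delta-\frac{\alpha}{\alpha+\kappa e^\alpha}-\eta .
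\end{equation}
\end{theorem}

The predictor $\hat y=0$ has test error $1+\Delta$. By part (ii), any advantage of the ridgeless ground state over this predictor is exponentially small in $\alpha$. The reason is that a softmax head of large norm can fit $\alpha D^2$ prompts to any accuracy, for every $\alpha$. Hence the limits $\lambda\to0$ and $\alpha\to\infty$ do not commute. For linear attention, task diversity alone drives the ground state to the ICL solution~\cite{LBH,Lu}. For softmax attention, the norm must be controlled as well.

\textit{Conclusion.}---
We have mapped the pre-training of softmax attention onto a spherical spin glass, obtained its learning curve, and located its glass transition. Several questions remain. In the glass phase we prove that the RS energy is wrong, but we do not compute the true energy or the test error. By Theorem~\ref{thm:map}, a Parisi formula for Eq.~\eqref{ham} would supply this energy; the recent formulas for perceptrons (see Ref.~\cite{CM} and references therein) concern fields that are linear in the spins. Our results for the transformer describe global minima, and Theorem~\ref{thm:AT}(ii) controls local minima only in the Gaussian model on a slice. Gradient descent may therefore avoid the memorizing states of Eq.~\eqref{memo}. Removing the restriction~\eqref{cap}, and treating several heads or a finite pool of repeated tasks, are also left open.

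\onecolumngrid
\appendix
\setcounter{secnumdepth}{2}

\section{Statistical properties of the attention output}\label{app:clt}

In the appendices, $K$ denotes a constant that does not depend on the dimension and may change from line to line. For one prompt, put
\[
\bm v=\frac{\W\tilde{\bm x}}{\sqrt D},\qquad E_i=e^{\bm x_i\cdot\bm v-|\bm v|^2/2},\qquad S=\frac{\sqrt D}{N}\sum_iy_iE_i,\qquad Z=\frac1N\sum_iE_i ,
\]
so that $R=aS/Z-\tilde y$. Let $\E'$ be the expectation conditional on $(\bm w,\tilde{\bm x})$. The weight $E_i$ shifts the mean of $\bm x_i$ to $\bm v$. Hence $\E'E_i=1$ and, for two matrices $\W,\W'$,
\begin{equation}\label{tilt}
\E'[y_iE_i]=\frac{\bm w\cdot\bm v}{\sqrt D},\qquad
\E'[y_i^2E_iE_i']=e^{\bm v\cdot\bm v'}\Big[\Delta+\frac{|\bm w|^2+(\bm w\cdot(\bm v+\bm v'))^2}{D}\Big].
\end{equation}

\begin{lemma}\label{lem:clt}
For every $j$ and every bounded continuous $\psi:\R^j\to\R$,
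\[
\sup_{\theta_1,\dots,\theta_j\in\Theta}\big|\E\psi(R(\theta_1),\dots,R(\theta_j))-\E\psi(F(\theta_1),\dots,F(\theta_j))\big|\to0 .
\]
\end{lemma}

\begin{proof}
Put $\W_0=\id_D$, so that $\tilde y$ equals $\bm w\cdot\bm v_0$ plus independent noise. By compactness it suffices to treat sequences along which the gains $a_l$ converge and $\langle\W_l,\W_{l'}\rangle\to\Gamma_{ll'}$ for $0\le l,l'\le j$. The quadratic form $\bm v_l\cdot\bm v_{l'}$ has mean $\langle\W_l,\W_{l'}\rangle$. By Eq.~\eqref{cap}, its variance is at most $2\|\W_l^\top\W_{l'}\|_{\rm F}^2/D^2\le KD^{-1/2}$. Given $\tilde{\bm x}$, the vector $(\bm w\cdot\bm v_l)_l$ is Gaussian with covariance $\bm v_l\cdot\bm v_{l'}$, so it converges in law to $\mathcal N(0,\Gamma)$.

Given $(\bm w,\tilde{\bm x})$, the vector $(S_l-\bm w\cdot\bm v_l)_{l\ge1}$ is $\sqrt{D/N}$ times a normalized sum of $N$ independent, identically distributed centered vectors. Their conditional third moments are bounded in probability. By Eq.~\eqref{tilt} and $|\bm w|^2/D\to1$, the conditional covariance tends in probability to $\kappa e^{\Gamma_{ll'}}$. Lyapunov's theorem gives a conditional Gaussian limit. This limit does not depend on $(\bm w,\tilde{\bm x})$, so it is independent of the first one. Finally $Z_l\to1$ in probability, because its conditional variance is at most $e^{|\bm v_l|^2}/N$. Adding the covariances gives Eq.~\eqref{cov}.
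\end{proof}

\begin{lemma}\label{lem:mom}
There is a constant $K_1\ge1$ such that, for large $D$, all $\theta,\theta'\in\Theta$ and $2\le p\le\ln D$,
\[
\|R(\theta)\|_{L^p}\le e^{K_1p},\qquad \|R(\theta)-R(\theta')\|_{L^p}\le e^{K_1p}\,d(\theta,\theta'),
\]
where $d(\theta,\theta')^2=|a-a'|^2+\|\W-\W'\|^2$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivative in $\W$ along a matrix $\mathbf U$ with $\|\mathbf U\|=1$, and put $\dot{\bm v}=\mathbf U\tilde{\bm x}/\sqrt D$. Then $\partial E_i=E_i(\bm x_i-\bm v)\cdot\dot{\bm v}$, $\E'S=\bm w\cdot\bm v$ and $\E'\partial S=\bm w\cdot\dot{\bm v}$. We use three facts. The conditional $L^p$ norm of $E_i$ is $e^{(p-1)|\bm v|^2/2}$. Independent copies of a random variable $X$ satisfy $\|N^{-1/2}\sum_i(X_i-\E X)\|_{L^p}\le K\sqrt p\,\|X\|_{L^p}$ by the Marcinkiewicz--Zygmund inequality. Jensen's inequality gives $Z\ge\exp(N^{-1}\sum_i\bm x_i\cdot\bm v-|\bm v|^2/2)$. With H\"older's inequality, these show that the conditional $L^p$ norms of $S$, $\partial S$, $\partial Z$ and $1/Z$ are at most
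\[
|\bm w\cdot\bm v|+|\bm w\cdot\dot{\bm v}|+Kp^2\big(1+|\bm w|/\sqrt D\big)(1+|\dot{\bm v}|)\,e^{Kp|\bm v|^2}.
\]

The variables $\bm w\cdot\bm v$, $\bm w\cdot\dot{\bm v}$, $|\bm w|/\sqrt D$ and $|\dot{\bm v}|$ have $L^p$ norms at most $Kp$. The eigenvalues of $\W^\top\W/D$ are at most $D^{-1/2}$ and sum to $Q$, so $\E e^{t|\bm v|^2}\le e^{2tQ}$ for $0\le t\le\sqrt D/4$. We only need $t\le Kp^2\le K\ln^2D$. Thus the four quantities have $L^{4p}$ norms at most $e^{Kp}$. H\"older's inequality then bounds $S/Z$ and $\partial(S/Z)=\partial S/Z-S\,\partial Z/Z^2$ in $L^p$ by $e^{Kp}$, and $\|\tilde y\|_{L^p}\le Kp$. Since $\Theta$ is convex, integrating along the segment from $\theta$ to $\theta'$ finishes the proof.
\end{proof}

Lemma~\ref{lem:clt} with $j=1$ and the bound on fourth moments prove Theorem~\ref{thm:map}(i).

\section{Derivation of the spin-glass mapping}\label{app:map}

For $0<M\le\infty$ let $\ell_M(x)=\min(x^2,M)$, and define $\mathcal L_M^R=P^{-1}\sum_\mu\ell_M(R^\mu)$ and $\mathcal L_M^F=P^{-1}\sum_\mu\ell_M(F^\mu)$. Thus $\mathcal L^R_\infty=\epsilon_t$ and $\mathcal L^F_\infty=\mathcal H/P$.

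\subsection{Positive temperature}

Let $f^R=-(\beta P)^{-1}\ln\int e^{-\beta P\mathcal L^R_M}d\pi$, and define $f^F$ likewise. Replace $R^\mu$ by $F^\mu$ for one $\mu$ at a time. Let $[\,\cdot\,]$ be the Gibbs average defined by the other $P-1$ terms, and condition on those terms. One replacement changes the mean free energy by
\[
(\beta P)^{-1}\,\E(\ln X^R-\ln X^F),\qquad X^R=[e^{-\beta\ell_M(R)}],\quad X^F=[e^{-\beta\ell_M(F)}].
\]
Both variables lie in $(0,1]$. Writing $X^j$ as an average over $j$ copies of $\theta$, Lemma~\ref{lem:clt} gives $\E(X^R)^j-\E(X^F)^j\to0$, uniformly in the measure $[\,\cdot\,]$. Jensen's inequality gives $0\le-\ln X^R\le\beta[R^2]$. Hence $\E\ln^2X^R\le K\beta^2$ by Lemma~\ref{lem:mom}, and the same holds for $X^F$.

Replacing $-\ln X$ by $\min(-\ln X,L)$ therefore costs at most $K\beta^2/L$ in expectation. The new function is continuous on $[0,1]$, so it is a uniform limit of polynomials. Letting $D\to\infty$ and then $L\to\infty$ shows that each replacement contributes $o(1/P)$, uniformly. Thus $\E f^R-\E f^F\to0$. The bound on $\E\ln^2X$ and the Efron--Stein inequality show that both free energies have variance at most $K/P$. The case $M=\infty$ is Theorem~\ref{thm:map}(ii).

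If $\pi$ is uniform on a finite set $\mathcal N\subset\Theta$, the free energy is within $\ln|\mathcal N|/(\beta P)$ of the minimum over $\mathcal N$. Taking $\beta$ large, we obtain for every $M\le\infty$
\begin{equation}\label{net}
\min_{\mathcal N}\mathcal L^R_M-\min_{\mathcal N}\mathcal L^F_M\to0\quad\text{in probability, whenever }\ln|\mathcal N|=O(D^2).
\end{equation}

\subsection{Zero temperature}

\begin{lemma}\label{lem:smooth}
Let $\bm F$ have the covariance~\eqref{cov}, or that of Theorem~\ref{thm:AT}, on a ball of fixed radius. The restriction~\eqref{cap} is not imposed. W.h.p., $|\partial_U^j\bm F|\le K\sqrt P$ for $j=0,1,2$, at all points and for all unit directions $U$.
\end{lemma}

\begin{proof}
The derivatives of $F^\mu$ of order at most three along unit directions have variances bounded independently of the dimension. Hence the Gaussian process $(\theta,U,\bm e)\mapsto\bm e\cdot\partial_U^j\bm F(\theta)$, with $\bm e\in\mathbb S^{P-1}$, has bounded variance, and its canonical metric is at most $K$ times the Euclidean one. Its index set is bounded and has dimension $O(P)$. The Sudakov--Fernique inequality bounds the expected supremum by $K\sqrt P$, and Gaussian concentration gives the claim.
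\end{proof}

\begin{lemma}\label{lem:chain}
Fix $M<\infty$ and $\eta>0$. Let $\mathcal N_0$ be a maximal $\delta$-separated subset of $\mathcal T$. If $\delta$ is a sufficiently small constant, then $\min_{\mathcal T}\mathcal L^R_M\ge\min_{\mathcal N_0}\mathcal L^R_M-\eta$ w.h.p.
\end{lemma}

\begin{proof}
Put $\delta_j=\delta^{2^j}$ and $L_j=\ln(1/\delta_j)$. Let $J$ be the first index with $\delta_J\le D^{-3}$, and let $\mathcal N_j$ be a maximal $\delta_j$-separated subset of $\mathcal T$. For $j<J$, link each point of $\mathcal N_{j+1}$ to a point of $\mathcal N_j$ within distance $\delta_j$. There are at most $e^{KD^2L_j}$ links at level $j$.

Call a prompt bad for a link $(\theta,\theta')$ if $|R(\theta)-R(\theta')|>\sqrt{\delta_j}$. Apply Markov's inequality and Lemma~\ref{lem:mom} with $p=L_j/(4K_1)$, which lies in $[2,\ln D]$ for small $\delta$. A prompt is then bad with probability at most $e^{-L_j^2/(16K_1)}$. By independence of the prompts, the probability that some link at level $j$ has more than $PL_j^{-1/2}$ bad prompts is at most
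\[
e^{KD^2L_j}\,2^P\,e^{-PL_j^{3/2}/(16K_1)}\le e^{-PL_j}
\]
for small $\delta$. The sum over $j$ tends to zero. Outside these events, following the links from any point of $\mathcal N_J$ to $\mathcal N_0$ changes $\mathcal L^R_M$ by at most $\sum_j(2\sqrt{M\delta_j}+ML_j^{-1/2})$. This is below $\eta/2$ for small $\delta$.

It remains to pass from $\mathcal T$ to $\mathcal N_J$. W.h.p.\ all inputs have length at most $2\sqrt D$ and all labels have modulus at most $\sqrt D$. Differentiating Eq.~\eqref{pred} then shows that every $R^\mu$ is $KD^2$-Lipschitz on $\Theta$. This last step therefore costs $O(1/D)$.
\end{proof}

\begin{lemma}\label{lem:trunc}
For every $\eta>0$ there is an $M<\infty$ such that $\min_{\mathcal T}\mathcal L^F_M\ge\min_{\mathcal T}\mathcal L^F_\infty-\eta$ w.h.p.
\end{lemma}

\begin{proof}
For a set $\mathcal S$ of tasks let $Y_{\mathcal S}=\min_{\mathcal T}(\sum_{\mu\in\mathcal S}(F^\mu)^2)^{1/2}$, and let $Y$ be its value for the full set. The minimizer for $\mathcal S$ is independent of the other fields. Evaluating them at that point gives $\E Y\le\E Y_{\mathcal S}+K\sqrt{P-|\mathcal S|}$. Each $Y_{\mathcal S}$ is a $K$-Lipschitz function of the standard Gaussian couplings. There are at most $e^{Ph(\varepsilon)}$ sets with $|\mathcal S|\ge(1-\varepsilon)P$, where $h$ is the binary entropy and $\varepsilon<1/2$. Gaussian concentration and a union bound show that w.h.p.\ all of them satisfy
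\[
Y_{\mathcal S}\ge Y-K\sqrt P\,\big(\sqrt\varepsilon+\sqrt{h(\varepsilon)}\big).
\]
By Lemma~\ref{lem:smooth}, $\mathcal L^F_\infty\le K$ everywhere. At the minimizer of $\mathcal L^F_M$, the set $\mathcal S$ of untruncated terms therefore has size at least $(1-K/M)P$. Since $\min_{\mathcal T}\mathcal L^F_M\ge Y_{\mathcal S}^2/P$, the claim follows for large $M$.
\end{proof}

Given $\eta$, choose $M$ from Lemma~\ref{lem:trunc} and then choose $\delta$ small. Equation~\eqref{net} and Lemmas~\ref{lem:smooth}--\ref{lem:trunc} give w.h.p.
\begin{align*}
\min_{\mathcal T}\mathcal L^R_\infty&\le\min_{\mathcal N_0}\mathcal L^R_\infty\le\min_{\mathcal N_0}\mathcal L^F_\infty+\eta\le\min_{\mathcal T}\mathcal L^F_\infty+2\eta,\\
\min_{\mathcal T}\mathcal L^R_\infty&\ge\min_{\mathcal N_0}\mathcal L^R_M-\eta\ge\min_{\mathcal N_0}\mathcal L^F_M-2\eta\ge\min_{\mathcal T}\mathcal L^F_\infty-3\eta .
\end{align*}
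This proves Theorem~\ref{thm:map}(iii).

\section{Hessian matrix and local minima of the spin model}\label{app:KR}

We prove parts (ii) and (iii) of Theorem~\ref{thm:AT}, using part (i) from Ref.~\cite{MS}. Put $b=B/A$, $c=C/B$ and $V=B(1+c-b)$. The Cauchy--Schwarz inequality gives $V>0$, because $\xi$ is not a monomial. Extend $\bm F$ to $\R^{n+1}$ with the same covariance, and attach to each $\bm\sigma\in\mathbb S^n$ the height and the radial slope
\[
r=\frac{|\bm F(\bm\sigma)|}{\sqrt n},\qquad z=\frac{d}{d\nu}\frac{|\bm F(\nu\bm\sigma)|}{\sqrt n}\Big|_{\nu=1}.
\]
The RS height is $r_*=\sqrt{\alpha A}-\sqrt B=\sqrt\alpha\,u>0$. By part (i) and Lemma~\ref{lem:smooth}, w.h.p.\ all pairs $(r,z)$ lie in a fixed compact subset of $(0,\infty)\times\R$.

\subsection{Kac--Rice bound}

Consider the Gaussian field $\Phi(\bm\sigma,\bm e)=\bm e\cdot\bm F(\bm\sigma)$ on $\mathbb S^n\times\mathbb S^{P-1}$. A critical point of $|\bm F|$ with $\bm F\ne0$ gives the critical point $(\bm\sigma,\bm F/|\bm F|)$ of $\Phi$, at which $\Phi=\sqrt n\,r$ and $\partial_\nu\Phi=\sqrt n\,z$. At a fixed point, differentiating the covariance gives the following laws. The gradient is $\mathcal N(0,B\id_n\oplus A\id_{P-1})$. The value is $\Phi\sim\mathcal N(0,A)$, and given $\Phi$ we have $\partial_\nu\Phi\sim\mathcal N(b\Phi,V)$. The Riemannian Hessian is
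\[
\begin{bmatrix}\sqrt C\,\mathbf G-\partial_\nu\Phi\,\id_n&\sqrt B\,\mathbf X^\top\\ \sqrt B\,\mathbf X&-\Phi\,\id_{P-1}\end{bmatrix}.
\]
Here $\mathbf G$ is a GOE matrix with off-diagonal variance one, and $\mathbf X\in\R^{(P-1)\times n}$ has independent standard Gaussian entries. The gradient, the pair $(\Phi,\partial_\nu\Phi)$, $\mathbf G$ and $\mathbf X$ are independent.

The Schur complement of the lower block is the Hessian of $|\bm F|=\max_{\bm e}\Phi$. It equals $\sqrt n(\mathbf M_r-z\id_n)$, where
\[
\mathbf M_r=\sqrt{\frac Cn}\,\mathbf G+\frac{B}{rn}\,\mathbf X^\top\mathbf X ,
\]
and it is positive semidefinite at a local minimum. Let $\mathcal D(r,z)=\prod_i(\lambda_i(\mathbf M_r)-z)_+$, where $\lambda_i$ are the eigenvalues. For a compact $\mathcal K\subset(0,\infty)\times\R$, let $\mathcal M(\mathcal K)$ count the local minima with $(r,z)\in\mathcal K$. The weighted Kac--Rice formula for Gaussian fields~\cite[Theorem~6.4]{AW} gives
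\begin{equation}\label{KR}
\E\mathcal M(\mathcal K)\le\frac{|\mathbb S^n|\,|\mathbb S^{P-1}|\;n^{n/2}}{(2\pi B)^{n/2}(2\pi A)^{(P-1)/2}}\int_{\mathcal K}(\sqrt n\,r)^{P-1}\,\E\mathcal D(r,z)\,\frac{n\,e^{-\frac{nr^2}{2A}-\frac{n(z-br)^2}{2V}}}{2\pi\sqrt{AV}}\,dr\,dz .
\end{equation}

The spectral measure of $\mathbf M_r$ converges to the free convolution $\mu_r$ of a semicircle law and a Marchenko--Pastur law, with $R$-transform $Cg+\alpha B/(r-Bg)$~\cite[Chap.~5]{AGZ}. For a Lipschitz function $\psi$, a fixed deviation of $n^{-1}\mathrm{tr}\,\psi(\mathbf M_r)$ from $\int\psi\,d\mu_r$ has superexponentially small probability. Indeed, on $\{\|\mathbf X\|_{\rm op}\le L\sqrt n\}$ the trace is a $KL$-Lipschitz function of the Gaussian entries. A Lipschitz extension of it deviates by order $n$ with probability at most $e^{-n^2/(KL^2)}$. The complement of this set has probability at most $e^{-L^2n/4}$ for large $L$, and $L$ is arbitrary.

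Apply this to $\psi(x)=\ln\max(x-z,\varepsilon)$. On the exceptional event, use the Cauchy--Schwarz inequality and $\E\mathcal D^2\le\E(\|\mathbf M_r\|_{\rm op}+|z|)^{2n}\le e^{Kn}$. Letting $\varepsilon\downarrow0$ yields
\[
\limsup_n\frac1n\ln\E\mathcal D(r,z)\le\Omega(r,z):=\int\ln(x-z)_+\,\mu_r(dx).
\]
The function $\Omega$ is upper semicontinuous, being an infimum of continuous functions. It equals $-\infty$ when $z$ exceeds the lower edge of $\mu_r$. Moreover, $\mathcal D$ is nonincreasing in both $r$ and $z$, so on a small box it is bounded by its value at one corner. Covering $\mathcal K$ with finitely many boxes and using $|\mathbb S^n|=(2\pi e/n)^{n/2}e^{o(n)}$, we obtain $\limsup n^{-1}\ln\E\mathcal M(\mathcal K)\le\max_{\mathcal K}\Sigma$, where
\begin{equation}\label{Sigma}
\Sigma(r,z)=\frac12\ln\frac eB+\frac\alpha2\ln\frac{er^2}{\alpha A}-\frac{r^2}{2A}-\frac{(z-br)^2}{2V}+\Omega(r,z).
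\end{equation}
In particular, if $\Sigma<0$ on $\mathcal K$, then $\mathcal M(\mathcal K)=0$ w.h.p.

\subsection{Explicit form of the complexity}

For $z$ below the edge, let $\chi=\int(x-z)^{-1}\mu_r(dx)>0$. The $R$-transform and analytic continuation give
\begin{equation}\label{zchi}
z=z_r(\chi):=-\frac1\chi-C\chi+\frac{\alpha B}{r+B\chi},\qquad
\chi^2z_r'(\chi)=1-C\chi^2-\frac{\alpha B^2\chi^2}{(r+B\chi)^2}\ge0 .
\end{equation}
The inequality holds because $\chi$ increases with $z$. We also have
\begin{equation}\label{Omega}
\Omega=-1-\ln\chi-z\chi-\tfrac12C\chi^2+\alpha\ln(1+B\chi/r).
\end{equation}
To see this, note that the partial $\chi$-derivative of the right side is $z_r(\chi)-z=0$. Both sides thus have total $z$-derivative $-\chi$, and both equal $\ln|z|+o(1)$ as $z\to-\infty$. Since $\chi\le C^{-1/2}$, monotone convergence extends Eqs.~\eqref{zchi} and~\eqref{Omega} to the edge.

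Introduce
\[
s=B\chi^2,\qquad t=\frac{(r+B\chi)^2}{\alpha A},\qquad \hat s=\sqrt s-\frac1{\sqrt s},\qquad \hat t=\sqrt t-\frac1{\sqrt t},\qquad I(x)=x-1-\ln x .
\]
Then $r=\sqrt{\alpha At}-\sqrt{Bs}$, and Eq.~\eqref{zchi} gives $z-br+V\chi=\sqrt B\,(\hat s-\sqrt{\alpha b}\,\hat t)$. Insert Eq.~\eqref{Omega} into Eq.~\eqref{Sigma} and use the identity
\[
-\frac{r^2}{2A}-\frac{C\chi^2}2-z\chi-\frac{(z-br)^2}{2V}=\frac s2-\frac{\alpha t}2-\frac{(z-br+V\chi)^2}{2V}.
\]
The complexity and the inequality in Eq.~\eqref{zchi} become
\begin{equation}\label{Sst}
2\Sigma=I(s)-\alpha I(t)-\frac{(\hat s-\sqrt{\alpha b}\,\hat t)^2}{1+c-b},\qquad c+\frac bt\le\frac1s .
\end{equation}

\subsection{The stable phase}

Let $b+c\le1$. Define $\omega(y)=I(y)/I(1/y)$, extended continuously by $\omega(0)=0$ and $\omega(1)=1$. Since $I(y)+I(1/y)=(y-1)^2/y$, partial fractions give
\[
\frac1{1+\omega(y)}=\frac{y\ln y-y+1}{(y-1)^2}=\int_0^\infty\frac{x\,dx}{(1+x)^2(y+x)}=:\mathcal G(y).
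\]
We have $\mathcal G'<0$, and $2\mathcal G'^2<\mathcal G\mathcal G''$ by the Cauchy--Schwarz inequality. Hence $\omega=1/\mathcal G-1$ is strictly increasing and strictly concave. Jensen's inequality and the constraint in Eq.~\eqref{Sst} imply
\begin{equation}\label{jensen}
c+b\,\omega(1/t)=c\,\omega(1)+b\,\omega(1/t)+(1-b-c)\,\omega(0)\le\omega(c+b/t)\le\omega(1/s).
\end{equation}
Equality throughout requires $t=1$, $b+c=1$ and $s=1$.

Next, $\hat s^2=I(s)[1+\omega(1/s)]$, and likewise for $t$. Write $\hat s=(\hat s-\sqrt{\alpha b}\,\hat t)+\sqrt{\alpha b}\,\hat t$ and apply the Cauchy--Schwarz inequality with weights $1+c-b$ and $b[1+\omega(1/t)]$:
\[
I(s)\,[1+\omega(1/s)]\le\Big[\frac{(\hat s-\sqrt{\alpha b}\,\hat t)^2}{1+c-b}+\alpha I(t)\Big]\,[1+c+b\,\omega(1/t)].
\]
With Eq.~\eqref{jensen}, this gives $\Sigma<0$ whenever $s\ne1$. If $s=1$, Eq.~\eqref{Sst} gives $\Sigma<0$ unless $t=1$. Since $s=t=1$ implies $r=r_*$, we have $\Sigma(r,z)<0$ for all $r\ne r_*$. This proves Theorem~\ref{thm:AT}(ii).

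\subsection{The glass phase}

Let $b+c>1$. Put $\chi_*=B^{-1/2}$ and
\[
z_*=z_{r_*}(\chi_*)=B\sqrt{\alpha/A}-\sqrt B-C/\sqrt B .
\]
We first show that $\Sigma(r_*,z_*)<0$. This is clear if $z_*$ is above the edge. Otherwise, let $\chi_1$ be the value of $\chi$ at $(r_*,z_*)$. The function $\chi^2z'_{r_*}(\chi)$ is strictly decreasing. It is nonnegative at $\chi_1$ and equals $1-b-c<0$ at $\chi_*$. Hence $\chi_1<\chi_*$, and $z_{r_*}(\chi)>z_*$ between these two roots. The right side of Eq.~\eqref{Omega} is therefore strictly smaller at $\chi_1$ than at $\chi_*$. The algebra leading to the equality in Eq.~\eqref{Sst} holds at either root, and at $\chi_*$ it gives $s=t=1$ and the value zero. Thus $\Sigma(r_*,z_*)<0$. By upper semicontinuity, w.h.p.\ no local minimum has $(r,z)$ in some fixed neighborhood of $(r_*,z_*)$.

We now show that a global minimum near the height $r_*$ would lie in this neighborhood. The field $\bm F(\nu\bm\sigma)$ has covariance $\xi(\nu^2x)$. Its RS height is $r_*(\nu)=\sqrt{\alpha\xi(\nu^2)}-\nu\sqrt{\xi'(\nu^2)}$, and differentiation gives $r_*'(1)=z_*$. Fix a small $\delta>0$. By part (i), w.h.p.
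\[
\min_{\bm\sigma}|\bm F(\nu\bm\sigma)|/\sqrt n\ge r_*(\nu)-\delta^2\qquad\text{for }\nu\in\{1-\delta,1,1+\delta\}.
\]
Suppose that a global minimizer $\bm\sigma$ has $r\le r_*+\delta^2$. By Lemma~\ref{lem:smooth}, the function $\nu\mapsto|\bm F(\nu\bm\sigma)|/\sqrt n$ stays above $r_*/2$ on $[1-\delta,1+\delta]$, and its second derivative there is bounded independently of $\delta$. Taylor expansion gives $\pm\delta z\ge\pm\delta z_*-K\delta^2$. Hence $|z-z_*|\le K\delta$ and $|r-r_*|\le\delta^2$. For small $\delta$ this has just been excluded. So the global minimum has $r>r_*+\delta^2$ w.h.p., which proves Theorem~\ref{thm:AT}(iii).

\section{Derivation of the learning curve}\label{app:curve}

\subsection{From slices to the transformer}

For the covariance~\eqref{xi},
\[
A=1+\Delta-2am+a^2(Q+k),\qquad B=a^2q(1+k),\qquad C=a^2q^2k ,
\]
and Eq.~\eqref{uL} defines a continuous function $u(a,m,Q)$. Theorem~\ref{thm:AT} applies with $n=D^2-2$ when $a\ne0$ and $q>0$. Otherwise the field is constant on the slice, and $|\bm F|/\sqrt P\to\sqrt A=u$. We record three facts.

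First, the restriction~\eqref{cap} does not change the Gaussian minimum on a slice, w.h.p. Composing $\bm F$ with an independent Haar rotation of the traceless matrices preserves its law and makes a minimizer uniformly distributed. A uniform $\bm\sigma$ has operator norm at most $3$ w.h.p.

Second, Lemma~\ref{lem:smooth} shows that the Gaussian minimum on a slice is w.h.p.\ $K$-Lipschitz in $(a,m,\sqrt q)$. Cover the range of these parameters with finitely many small cells. Apply Theorem~\ref{thm:AT}(i) at one point of each cell and Theorem~\ref{thm:map}(iii) to the whole cell. For every $\eta>0$, this gives w.h.p.
\begin{equation}\label{lower}
\epsilon_t(\theta)\ge u(a,m,Q)_+^2-\eta\qquad\text{for all }\theta\in\Theta .
\end{equation}

Third, large gains can be ignored on any compact range of $Q$ where $\tau:=\alpha_c/\alpha<1$. There $u\ge|a|\sqrt{Q+k}\,(1-\sqrt\tau)-\sqrt{1+\Delta}$. For large $a_0$, Eq.~\eqref{lower} gives $\epsilon_t(\pm a_0,\W)\ge3(1+\Delta)$ for all $\W$ in this range, whereas $\epsilon_t(0,\W)\to1+\Delta$. Since $\epsilon_t$ is convex in $a$, it is at least $3(1+\Delta)$ for all $|a|\ge a_0$.

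\subsection{Fixed norm}

Put $\rho=Q/(Q+k)$ and $Y=|a|\sqrt{q/\rho}$. Then $\epsilon_\infty=1+\Delta-\rho$ and $\alpha_c=\rho(1+k)$. Completing the square gives
\[
A=\epsilon_\infty+\frac{(am-\rho)^2}{\rho}+Y^2,\qquad B=\alpha_cY^2,\qquad u=\sqrt A-\sqrt\tau\,Y .
\]
For $\tau<1$, the Cauchy--Schwarz inequality gives $\sqrt{\epsilon_\infty+Y^2}\ge\sqrt{\epsilon_\infty(1-\tau)}+\sqrt\tau\,Y$. Therefore $u\ge u_*:=\sqrt{\epsilon_\infty(1-\tau)}$, with equality if and only if
\begin{equation}\label{opt}
am=\rho,\qquad Y^2=\frac{\epsilon_\infty\tau}{1-\tau}.
\end{equation}
Because $a^2Q=(am)^2+\rho Y^2$, these equations determine $(a,m)$ up to a common sign, with $a\ne0$ and $q>0$. At these two points,
\[
A=\frac{\epsilon_\infty}{1-\tau},\qquad \mathscr C^2=\frac{\rho}{\rho+Y^2}=\frac{\alpha-\alpha_c}{\alpha-\alpha_c+(1+k)\epsilon_\infty},\qquad \frac BA=\frac{\alpha_c^2}\alpha,\qquad \frac CB=\frac{Qk(1-\mathscr C^2)}{1+k}.
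\]
Thus $\Lambda$ is the left side of Eq.~\eqref{AT}.

If $\alpha\ge\alpha_g$, apply Theorems~\ref{thm:AT}(ii) and~\ref{thm:map}(iii) on an optimal slice to get $\inf\epsilon_t\le u_*^2+o(1)$. By Eq.~\eqref{lower} and the bound on the gain, every ground state has $\epsilon_t\to u_*^2$, and its $(a,m)$ approaches the two solutions of Eq.~\eqref{opt}. Theorem~\ref{thm:map}(i) then gives $\epsilon_g\to A$. This proves Theorem~\ref{thm:curve}(i).

If $\alpha<\alpha_g$, Theorem~\ref{thm:AT}(iii) places the Gaussian minimum strictly above $u_*^2$ on both optimal slices. The Lipschitz property extends the gap to closed neighborhoods of them, and Theorem~\ref{thm:map}(iii) transfers it to $\epsilon_t$. Outside these neighborhoods, Eq.~\eqref{lower} gives a gap. This proves Theorem~\ref{thm:curve}(ii).

\subsection{Weight decay}

Comparison with $\theta=0$ gives $Q\le(2+\Delta)/\lambda$ for every ground state, w.h.p. Let $\epsilon_*=\epsilon_{\rm RS}(Q_*)+\lambda Q_*$. Theorem~\ref{thm:curve}(i) shows that the optimal objective is at most $\epsilon_*+o(1)$. Since $Q_*$ is the unique minimizer and $\epsilon_{\rm RS}(Q_*)>0$, there is an $\eta>0$ such that $\lambda Q\ge\epsilon_*+\eta$ whenever $\epsilon_{\rm RS}(Q)\le\eta$. These norms are excluded. On the remaining range $\tau$ is bounded away from one, so the gain is bounded and Eq.~\eqref{lower} applies. There $u^2+\lambda Q$ equals $\epsilon_*$ only at $Q=Q_*$ and the solutions of Eq.~\eqref{opt}, and is larger elsewhere. The limits in Theorem~\ref{thm:decay}(i) follow as before.

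For the last assertion of that part, note that $\rho'(Q)=k(1-Q)/(Q+k)^2$. Thus $\rho'(0)=1/\kappa$, and $\rho$ decreases for $Q>1$. On $[0,1)$,
\[
(\ln\rho')'=1-\frac1{1-Q}-\frac{2(1+k)}{Q+k}<0 .
\]
For $0<\lambda<1/\kappa$, the function $\epsilon_\infty+\lambda Q$ therefore has a unique, nondegenerate minimizer in $(0,1)$. As $\alpha\to\infty$, $\epsilon_{\rm RS}\to\epsilon_\infty$ in $C^2$ on bounded intervals, on which $\alpha_c$ and $\alpha_g$ are bounded. Hence the assumptions hold for large $\alpha$.

\section{Memorization at weak weight decay}\label{app:memo}

We first show that for every $\alpha$ and $0<\varepsilon<1$ there is a norm $Q_1$ at which $\inf\epsilon_t\le5\varepsilon^2$ w.h.p. The argument combines a second moment estimate with concentration, as in Ref.~\cite{Frieze}. Take the slice $m=0$, $a=(Q+k)^{-1/2}$. By Eq.~\eqref{xi} we may write $\bm F(\bm\sigma)=\bm G(\bm\sigma)-\bm g$, where $\bm g\sim\mathcal N(0,(1+\Delta)\id_P)$ is independent of $\bm G$. The components of $\bm G$ have unit variance and correlation $(Qx+\kappa e^{Qx})/(Q+k)$ at overlap $x$. Condition on $\bm g$, which satisfies $|\bm g|\le K\sqrt P$ w.h.p.

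For one $\bm\sigma$, the event $|\bm G(\bm\sigma)-\bm g|\le\varepsilon\sqrt P$ has probability $p_0\ge e^{-K_\varepsilon P}$, with $K_\varepsilon$ independent of $Q$. A maximal $\delta$-separated set $\mathcal N\subset\mathbb S^n$ has at least $(K\delta)^{-n}$ points. Fix $\delta$ so small that $|\mathcal N|p_0\ge1$. Distinct points of $\mathcal N$ have correlation of modulus at most
\[
\zeta=\frac{Q+ke^{-Q\delta^2/2}}{Q+k},
\]
which tends to zero as $Q\to\infty$. For $\zeta\le1/2$, their joint Gaussian density on a ball of radius $K\sqrt P$ is at most $e^{K\zeta P}$ times the product of the marginals. The number $\mathcal Z$ of points of $\mathcal N$ at which the event occurs thus satisfies
\[
\mathbb P(\mathcal Z>0)\ge\frac{(\E\mathcal Z)^2}{\E\mathcal Z^2}\ge\frac1{1+e^{K\zeta P}} .
\]
The quantity $\min_{\bm\sigma}|\bm G-\bm g|$ is a $1$-Lipschitz function of the couplings of $\bm G$. By Gaussian concentration, the last bound forces its mean to be at most $(\varepsilon+K\sqrt\zeta+o(1))\sqrt P$. For a large $Q=Q_1$, the minimum is therefore at most $2\varepsilon\sqrt P$ w.h.p. The first fact of Appendix~\ref{app:curve} and Theorem~\ref{thm:map}(iii) give the claim.

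Now let $\lambda<\varepsilon^2/Q_1$. W.h.p.\ every ground state has $\epsilon_t+\lambda Q\le7\varepsilon^2$, so its training error is small and its norm is bounded. Fix $\alpha'\in(1,\alpha)$. For $Q\le\alpha'$ we have $\alpha_c\le\max(Q,1)\le\alpha'$. On this range, Appendix~\ref{app:curve} gives uniformly $\epsilon_t\ge\epsilon_\infty|_{Q=1}(1-\alpha'/\alpha)-o(1)$. For small $\varepsilon$, the ground state must therefore have $Q>\alpha'$.

The test error is a quadratic polynomial in $a$. By Theorem~\ref{thm:map}(i), its coefficients converge uniformly in $\W$ to those of $A$, whose leading coefficient is at least $\kappa$. Hence, for every gain,
\[
\epsilon_g\ge1+\Delta-\frac{m^2}{Q+k}-o(1)\ge1+\Delta-\rho(Q)-o(1)\ge1+\Delta-\rho(\alpha')-o(1),
\]
where we used that $\rho$ decreases for $Q>1$. Choosing $\alpha'$ close to $\alpha$ and then $\varepsilon$ small proves Theorem~\ref{thm:decay}(ii).

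\begin{thebibliography}{99}
\bibitem{Att} A. Vaswani \textit{et al.}, Attention is all you need, NeurIPS (2017).
\bibitem{Brown} T. Brown \textit{et al.}, Language models are few-shot learners, NeurIPS (2020).
\bibitem{Garg} S. Garg, D. Tsipras, P. Liang, and G. Valiant, What can transformers learn in-context? A case study of simple function classes, NeurIPS (2022).
\bibitem{Raventos} A. Ravent\'os, M. Paul, F. Chen, and S. Ganguli, Pretraining task diversity and the emergence of non-Bayesian in-context learning for regression, NeurIPS (2023).
\bibitem{Zhang} R. Zhang, S. Frei, and P. L. Bartlett, Trained transformers learn linear models in-context, J. Mach. Learn. Res. \textbf{25}(49), 1 (2024).
\bibitem{Wu} J. Wu \textit{et al.}, How many pretraining tasks are needed for in-context learning of linear regression?, arXiv:2310.08391.
\bibitem{LBH} Y. Li, R. Bai, and H. Huang, Spin-glass model of in-context learning, Phys. Rev. E \textbf{112}, L013301 (2025); arXiv:2408.02288.
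\bibitem{Lu} Y. M. Lu, M. Letey, J. A. Zavatone-Veth, A. Maiti, and C. Pehlevan, Asymptotic theory of in-context learning by linear attention, Proc. Natl. Acad. Sci. USA \textbf{122}, e2502599122 (2025).
\bibitem{BaiHuang} R. Bai and H. Huang, Solvable dynamical model of in-context learning, arXiv:2611.00921.
\bibitem{Rys} A. Rysmakhanov, M. Letey, Y. M. Lu, J. Zavatone-Veth, and C. Pehlevan, In-context classification: Calibration and noise in linear attention with softmax readout, arXiv:2610.17061.
\bibitem{Gu} H. Gu, Y. Xu, and L. Zdeborov\'a, In-context learning of single-index targets: Comparing kernel and feature learners, arXiv:2610.01712.
\bibitem{Chen} S. Chen, H. Sheen, T. Wang, and Z. Yang, Training dynamics of multi-head softmax attention for in-context learning: Emergence, convergence, and optimality, arXiv:2402.19442.
\bibitem{He} J. He, X. Pan, S. Chen, and Z. Yang, In-context linear regression demystified: Training dynamics and mechanistic interpretability of multi-head softmax attention, arXiv:2503.12734.
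\bibitem{Boursier} E. Boursier and C. Boyer, Softmax as linear attention in the large-prompt regime: A measure-based perspective, arXiv:2512.11784.
\bibitem{Cui} H. Cui, F. Behrens, F. Krzakala, and L. Zdeborov\'a, A phase transition between positional and semantic learning in a solvable model of dot-product attention, NeurIPS (2024).
\bibitem{Lavie} I. Lavie \textit{et al.}, Phase transitions in attention: A Bayesian theory of copy head emergence, arXiv:2606.12058.
\bibitem{Le} H. H. Le, J. Lok, A. Nitanda, and Y. S. Tan, Learning decision-stump thresholds in context: Dynamics of softmax attention, arXiv:2610.07074.
\bibitem{MSaeed} A. Montanari and B. Saeed, Universality of empirical risk minimization, arXiv:2202.08832.
\bibitem{Fyodorov} Y. V. Fyodorov, A spin glass model for reconstructing nonlinearly encrypted signals corrupted by noise, arXiv:1805.06982.
\bibitem{Urbani} P. Urbani, A continuous constraint satisfaction problem for the rigidity transition in confluent tissues, J. Phys. A \textbf{56}, 115003 (2023).
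\bibitem{MS} A. Montanari and E. Subag, Solving systems of random equations via first and second-order optimization algorithms, arXiv:2306.13326.
\bibitem{FW} Y. V. Fyodorov and I. Williams, Replica symmetry breaking condition exposed by random matrix calculation of landscape complexity, arXiv:cond-mat/0702601.
\bibitem{HS} B. Huang and M. Sellke, Strong topological trivialization of multi-species spherical spin glasses, arXiv:2308.09677.
\bibitem{FT} Y. V. Fyodorov and R. Tublin, Optimization landscape in the simplest constrained random least-square problem, arXiv:2112.13446.
\bibitem{KD} J. Kent-Dobias, Stationary point complexity via minimal supersymmetry breaking, arXiv:2606.28298.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, On Hamilton--Jacobi equations and perceptron models, arXiv:2611.20870.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \textit{Level Sets and Extrema of Random Processes and Fields} (Wiley, 2009).
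\bibitem{AGZ} G. W. Anderson, A. Guionnet, and O. Zeitouni, \textit{An Introduction to Random Matrices} (Cambridge University Press, 2010).
\bibitem{Frieze} A. M. Frieze, On the independence number of random graphs, Discrete Math. \textbf{81}, 171 (1990).
\end{thebibliography}

\end{document}
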